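\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\S{{\mathbb S}}
\def\Var{\operatorname{Var}}

\begin{document}

\title{Sharp Local Nondeterminism, and the Exact Modulus of Continuity of Spherical Gaussian Fields with Arbitrary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the uniform modulus of continuity of every continuous isotropic Gaussian field on $\S^d$, $d\ge2$. Either the field is $C^1$, or its modulus is almost surely asymptotic to an explicit deterministic function of the angular power spectrum. No condition on the spectrum is needed. For a wide class of spectra we also find the exact order of the conditional variance, with the sharp constant for power laws. This decides both conjectures of Lan, Marinucci and Xiao at the critical index $\alpha=4$ on $\S^2$. Strong local nondeterminism fails there, yet $r|\log r|$ is an exact modulus, and we compute its constant.
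\end{abstract}

\section{Introduction and Overview}

\subsection{Motivations}

Lan, Marinucci and Xiao \cite{LMX} studied isotropic Gaussian fields on $\S^2$ with angular power spectrum $C_\ell\asymp\ell^{-\alpha}$. For $2<\alpha<4$ they proved strong local nondeterminism, and deduced an exact uniform modulus of continuity with an unidentified constant. For $\alpha=4$ they bounded the modulus from above by a multiple of $r|\log r|$. They conjectured that this bound is exact and that strong local nondeterminism persists.

Their approach was extended to spherical fractional Brownian motion in \cite{LX}, and to compact two-point homogeneous spaces in \cite{LuMaXiao}. The conjectured nondeterminism at $\alpha=4$ is taken as a hypothesis in \cite{Carf}. In Euclidean space there is a large literature on exact moduli; see \cite[Chapter 7]{MR}, and \cite{BJR} for fields generated by elliptic operators. The closest recent work is that of Lee and Zhang \cite{LZ}. They replace nondeterminism by correlation bounds, and obtain the exact modulus $r|\log r|$ for a critical stochastic PDE. Their theorems require a canonical metric comparable to a regularly varying function, concern L\'evy's gauge (that function times $\sqrt{|\log r|}$), and bound the limiting constant from both sides.

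We show that on the sphere all regularity assumptions can be removed and the constant can be identified. L\'evy's gauge is not the right one in general. It is replaced by a variational formula of the kind that gives the ground state of Derrida's generalized random energy model \cite{Der,BK} and the maximum of the scale-inhomogeneous free field \cite{AO}. We take from that theory the concave hull and the second moment method with a constraint at every scale. What is added here is an estimate that is uniform over all spectra, and the treatment of pairs of points, whose entropy doubles at high frequencies.

\subsection{Background and notation}

Let $d\ge2$, and let $\theta(x,y)$ be the geodesic distance on $\S^d$. A centered, mean-square continuous, isotropic Gaussian field is a sum $T=\sum_{\ell\ge0}T_\ell$ of independent random spherical harmonics, with
\[
\E\,T_\ell(x)T_\ell(y)=c_\ell P_\ell(\langle x,y\rangle),\qquad c_\ell=\frac{\nu_\ell C_\ell}{|\S^d|},\qquad \sum_\ell c_\ell<\infty ;
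\]
see \cite{MP}. Here $\{C_\ell\}$ is the angular power spectrum, $\nu_\ell\asymp\ell^{d-1}$ is the dimension of the space of harmonics of degree $\ell$, and $P_\ell$ is the Gegenbauer polynomial with $P_\ell(1)=1$. For $d=2$, $P_\ell$ is the Legendre polynomial and $c_\ell=(2\ell+1)C_\ell/4\pi$. We write $\lambda_\ell=\ell(\ell+d-1)$ and
\[
v_\ell(r)=2c_\ell\big(1-P_\ell(\cos r)\big),\qquad \sigma^2(r)=\sum_{\ell\ge1}v_\ell(r),\qquad \tau(r)=\sum_{\ell\ge1/r}c_\ell .
\]
Thus $\sigma^2$ is the variogram. The two objects of study are
\[
\Pi(r)=\Var\big(T(x_0)\,\big|\,T(y):\theta(x_0,y)\ge r\big),\qquad
\omega(r)=\sup_{\theta(x,y)\le r}|T(x)-T(y)| .
\]
The first is the infimum of $\Var(T(x_0)\,|\,T(x_1),\dots,T(x_n))$ over all $n$ and all points with $\theta(x_0,x_k)\ge r$. The field is \emph{strongly locally nondeterministic} (SLND) if $\Pi(r)\ge c\,\sigma^2(r)$ for all small $r$. Logarithms are natural, and $c,C$ without a subscript are positive constants that may change from line to line.

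The first condition below is that of \cite{LMX}. The second is much weaker: it holds, for instance, whenever $c_\ell\asymp c_{\ell'}>0$ for $1\le\ell\le\ell'\le2\ell$.

\medskip\noindent\textbf{Condition (A).} $C_\ell=G(\ell)\ell^{-\alpha}$ for $\ell\ge1$, where $\alpha>d$ and $G\asymp1$.

\medskip\noindent\textbf{Condition (B).} $c_\ell>0$ for $\ell\ge1$, and for all $L\ge1$,
\[
\Big(\sum_{L\le\ell<4L}c_\ell\Big)\Big(\sum_{L\le\ell<4L}c_\ell^{-1}\Big)\le CL^2 .
\]

\subsection{Statement of the Main Results}

\begin{theorem}\label{ND}
The following hold as $r\to0$.
\begin{itemize}
\item[(i)] For any spectrum, SLND implies
\begin{equation}\label{crit}
r^2\sum_{\ell<1/r}\ell^2c_\ell=O(\tau(r)).
\end{equation}
\item[(ii)] Under Condition (B), $\Pi(r)\asymp\tau(r)$, and SLND is equivalent to \eqref{crit}.
\item[(iii)] Under Condition (A), $\Pi(r)\asymp r^{\alpha-d}$, and SLND holds if and only if $\alpha<d+2$. If $\alpha=d+2$ and $x_0$ is the midpoint of a geodesic of length $2r$ from $x_1$ to $x_2$, then
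\[
\Var\big(T(x_0)\,|\,T(x_1),T(x_2)\big)\asymp r^2,\qquad\text{whereas}\quad \sigma^2(r)\asymp r^2|\log r| .
\]
\item[(iv)] Assume Condition (A) and $G(\ell)\to g$. Put
\[
\kappa=\frac{\Gamma(d/2)}{\pi^{d/2}\,2^{\alpha-1}(\alpha-d)\,\Gamma(\alpha/2)^2}.
\]
Then $\Pi(r)\sim\kappa g\,r^{\alpha-d}$ if $C_0>0$, and $\Pi(r)\sim(d/\alpha)^2\kappa g\,r^{\alpha-d}$ if $C_0=0$.
\end{itemize}
\end{theorem}

The lower bound $\Pi(r)\ge cr^{\alpha-2}$ on $\S^2$ is due to \cite{LMX}. Part (iii) shows that it is optimal for every $\alpha$, and that their conjecture at $\alpha=4$ fails already for two conditioning points.

To state the second result, let $h_r(t)=d\,(\log t+\log^+(rt))$, where $\log^+=\max(\log,0)$. Up to a bounded error, $h_r(t)$ is the logarithm of the number of pairs at distance at most $r$ that can be told apart at resolution $1/t$. Define
\begin{equation}\label{defw}
w(r)=\sup\Big\{\sum_{\ell\ge1}\sqrt{2q_\ell v_\ell(r)}\ :\ q_\ell\ge0,\ \ q_1+\dots+q_\ell\le h_r(\ell)\ \text{ for all }\ell\Big\},
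\end{equation}
and
\[
\overline w(r)=\sup_{0<s\le r}w(s),\qquad
\mathcal D=\sum_{k\ge0}2^{k/2}\Big(\sum_{2^k\le\log_2\ell<2^{k+1}}\ell^2c_\ell\Big)^{1/2}.
\]

\begin{theorem}\label{MC}
Let $T$ be any centered isotropic Gaussian field on $\S^d$, $d\ge2$, with continuous sample paths.
\begin{itemize}
\item[(i)] If $\mathcal D<\infty$, then almost surely $T$ is $C^1$ and $\omega(r)/r\to\max|\nabla T|$.
\item[(ii)] If $\mathcal D=\infty$, then $\overline w(r)<\infty$ for small $r$, $w(r)/r\to\infty$, and
\[
\lim_{r\to0}\frac{\omega(r)}{\overline w(r)}=1\quad\text{a.s.}
\]
Moreover, for every positive function $\varphi$ that is nondecreasing near $0$,
\begin{equation}\label{gauge}
\lim_{\varepsilon\to0}\ \sup_{0<\theta(x,y)\le\varepsilon}\frac{|T(x)-T(y)|}{\varphi(\theta(x,y))}=\limsup_{r\to0}\frac{w(r)}{\varphi(r)}\quad\text{a.s.}
\end{equation}
\end{itemize}
\end{theorem}

Write $K(\varphi)$ for the constant in \eqref{gauge}. The next result evaluates it in the setting of \cite{LMX}.

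\begin{corollary}\label{COR}
Let $d=2$ and assume Condition (A). The following hold almost surely.
\begin{itemize}
\item[(i)] If $2<\alpha<4$, then $\omega(r)\sim2\sqrt{|\log r|}\,\max_{s\le r}\sigma(s)$. For $\varphi(r)=r^{\alpha/2-1}\sqrt{|\log r|}$ we have $K(\varphi)=2\limsup_{r\to0}r^{1-\alpha/2}\sigma(r)$. If $G(\ell)\to g$, this gives
\[
K(\varphi)^2=\frac{2^{4-\alpha}\,\Gamma(2-\alpha/2)\,g}{\pi(\alpha-2)\,\Gamma(\alpha/2)} .
\]
\item[(ii)] If $\alpha=4$, then
\[
\lim_{\varepsilon\to0}\ \sup_{0<\theta(x,y)\le\varepsilon}\frac{|T(x)-T(y)|}{\theta(x,y)\,|\log\theta(x,y)|}=\sqrt{\frac{\overline g}{\pi}},\qquad
\overline g=\limsup_{L\to\infty}\frac1{\log L}\sum_{\ell\le L}\frac{G(\ell)}\ell .
\]
\item[(iii)] If $2+2k<\alpha\le4+2k$ for an integer $k\ge1$, then (i) and (ii) apply to $T^{(k)}=(1-\Delta)^{k/2}T$, with $\alpha-2k$ in place of $\alpha$ and the same $g$ and $\overline g$.
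\end{itemize}
\end{corollary}

We add three comments.
\begin{itemize}
\item Since $0<\overline g<\infty$, part (ii) proves the second conjecture of \cite{LMX}.
\item L\'evy's gauge can have the wrong order. For $C_\ell=\ell^{-4}(\log\ell)^{-2}$ on $\S^2$ we have $\sigma(r)\asymp r$, but $\omega(r)\sim\pi^{-1/2}r\log|\log r|$; see Remark \ref{EX}.
\item Theorem \ref{MC} covers all spectra, but the converse in Theorem \ref{ND}(ii) needs some hypothesis. If $c_\ell=0$ for all even $\ell$, then $T(-x)=-T(x)$ and $\Pi\equiv0$. We do not characterize SLND outside Condition (B).
\end{itemize}

\subsection{Plan of the Paper}

Section \ref{Tools} collects the tools. Theorem \ref{ND} is proved in Section \ref{SecND} and Theorem \ref{MC} in Section \ref{SecMC}; the two proofs are independent. Section \ref{SecCor} computes the constants. The Appendix contains the estimates on Gegenbauer polynomials.

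\section{Technical Tools}\label{Tools}

We use two standard Gaussian inequalities \cite{AT,Led}. Let $M$ be the supremum of a bounded centered Gaussian process whose variances are at most $v$. Then
\begin{equation}\label{conc}
\log\E e^{\beta(M-\E M)}\le\beta^2v/2\qquad(\beta\in\R).
\end{equation}
Hence $\Var M\le v$, and each tail of $M-\E M$ at level $t$ is at most $e^{-t^2/2v}$. The Sudakov--Fernique inequality states that $\E\max X\ge\E\max Y$ for centered Gaussian vectors such that $\E(X_z-X_{z'})^2\ge\E(Y_z-Y_{z'})^2$ for all $z,z'$.

\subsection{The Variogram and Band-Limited Fields}

\begin{lemma}\label{Leg}
The following hold uniformly in $\ell\ge1$ and $0<\theta\le\pi/2$.
\begin{itemize}
\item[(a)] $|P_\ell(\cos\theta)|\le C(\ell\theta)^{-1/2}$. If $\gamma,\tilde\gamma$ are unit speed geodesics and $\gamma(t),\tilde\gamma(t')$ are at distance $\theta$, then
$|\partial_t\partial_{t'}P_\ell(\langle\gamma(t),\tilde\gamma(t')\rangle)|\le C\ell^2(\ell\theta)^{-1/2}$.
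\item[(b)] $v_\ell(\theta)\asymp c_\ell\min(1,\ell\theta)^2$, and $v_\ell(\theta)=d^{-1}c_\ell\lambda_\ell\theta^2(1+O(\ell^2\theta^2))$.
\item[(c)] For each $\delta>0$ there is $\eta\in(0,1/2]$ such that $|v_\ell(\theta')-v_\ell(\theta)|\le\delta v_\ell(\theta)$ whenever $(1-\eta)\theta\le\theta'\le\theta$.
\end{itemize}
\end{lemma}

The proof is in the Appendix. The decay in (a) is the reason for assuming $d\ge2$: it makes even a single frequency decorrelate beyond its wavelength. By (b),
\begin{equation}\label{vario}
\sigma^2(r)\asymp r^2\sum_{\ell<1/r}\ell^2c_\ell+\tau(r).
\end{equation}

\begin{lemma}\label{Band}
Let $I$ be a set of integers in $[1,L]$, $F=\sum_{\ell\in I}T_\ell$ and $p\in\{0,1\}$. Put $s_p^2=\sum_{\ell\in I}\ell^{2p}c_\ell$. For every ball $B$ of radius $2/L$,
\[
\E\sup_B|\nabla^pF|\le Cs_p,\qquad \E\sup_{\S^d}|\nabla^pF|\le Cs_p\sqrt{\log 2L},
\]
where $C$ depends only on $d$.
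\end{lemma}

\begin{proof}
By isotropy and the $L^2$ elliptic estimate for eigenfunctions,
\begin{equation}\label{der}
\E|\nabla^kT_\ell(x)|^2\le C(k)\,\ell^{2k}c_\ell .
\end{equation}
The rescaled Sobolev inequality bounds $\sup_B|\nabla^pF|^2$ by a constant times the mean over $B$ of $\sum_{k\le d}L^{-2k}|\nabla^{p+k}F|^2$. Taking expectations gives the first bound. For the second, cover $\S^d$ by $CL^d$ such balls and use \eqref{conc}.
\end{proof}

\subsection{Spherical Bump Functions}

The use of bump functions to bound conditional variances on the sphere comes from \cite{LMX}. We need bumps that are also small at low frequencies, so that different scales can be added.

\begin{lemma}\label{Bump}
For each $N$ there are smooth functions $\phi_j=\sum_{\ell\ge1}a_{j,\ell}P_\ell(\langle x_0,\cdot\rangle)$, $j\ge0$, such that $\phi_j(x_0)=1$, $\phi_j(y)=0$ for $\theta(x_0,y)\ge2^{-j}$, and
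\[
|a_{j,\ell}|\le C(N)\,2^{-i-N|i-j|}\qquad\text{for }2^i\le\ell<2^{i+1}.
\]
\end{lemma}

\begin{proof}
Take a positive integer $k\ge(N+d)/2$, and a smooth $\psi$ with $\psi(t)=t^k$ near $0$ and $\psi(t)=0$ for $t\ge1/8$. Let $\psi_j(y)=\psi(t)$, where $t=4^j(1-\langle x_0,y\rangle)$. It vanishes for $\theta(x_0,y)\ge2^{-j}$. On functions of $t$,
\[
4^{-j}\Delta=t(2-4^{-j}t)\,\partial_t^2+d\,(1-4^{-j}t)\,\partial_t .
\]
So for each $p$ the functions $(4^{-j}\Delta)^p\psi_j$ are bounded uniformly in $j$, and $(4^{-j}\Delta)^k\psi_j(x_0)=\prod_{p=1}^kp(2p+d-2)$. Let $\phi_j$ be $(4^{-j}\Delta)^k\psi_j$ divided by this number. It has mean zero, and $a_{j,\ell}$ is $\nu_\ell$ times the mean of $\phi_jP_\ell(\langle x_0,\cdot\rangle)$. Integrating by parts $k$ times, in either direction, gives
\[
|a_{j,\ell}|\le C\ell^{d-1}2^{-jd}\min(\ell2^{-j},2^j/\ell)^{2k}.\qedhere
\]
\end{proof}

\subsection{A Variational Problem}

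Let $V_1,\dots,V_J\ge0$ and $0=H_0<H_1<\dots<H_J$. Put $E_j=H_j-H_{j-1}$ and
\begin{equation}\label{defW}
W=\max\Big\{\sum_j\sqrt{2Q_jV_j}\ :\ Q_j\ge0,\ Q_1+\dots+Q_j\le H_j\ \text{ for all }j\Big\}.
\end{equation}

\begin{lemma}\label{Dual}
We have $W\ge\sum_j\sqrt{2E_jV_j}$ and $W^2\ge2H_1\sum_jV_j$. If $V_J>0$, there are $0<\beta_1\le\dots\le\beta_J$ such that
\[
\sum_j\Big(\frac{\beta_jV_j}2+\frac{E_j}{\beta_j}\Big)\le W .
\]
\end{lemma}

\begin{proof}
For the first two claims take $Q_j=E_j$ and $Q_j=H_1V_j/\sum_iV_i$. For the third, consider the least concave majorant of the points $(H_j,V_1+\dots+V_j)$, $0\le j\le J$. Let $a_1\ge\dots\ge a_J>0$ be its slopes on the intervals $[H_{j-1},H_j]$. Set $\beta_j=\sqrt{2/a_j}$ and $Q_j=V_j/a_j$.

On a maximal linear piece $[H_i,H_k]$ of slope $a$ we have $V_{i+1}+\dots+V_j\le a(H_j-H_i)$ for $i<j\le k$, with equality at $j=k$. So $Q$ is admissible, and $\sum E_j/\beta_j=\sum\beta_jV_j/2$ on each piece. The sum in the lemma therefore equals $\sum\beta_jV_j=\sum\sqrt{2Q_jV_j}\le W$.
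\end{proof}

\section{Strong Local Nondeterminism: Proof of Theorem \ref{ND}}\label{SecND}

\textit{Step 1: An upper bound, and part (i).} Fix $k\ge1$. For small $r$ define $t_0,\dots,t_k$ by $\cos t_i=1-i(1-\cos r)$, so that $t_0=0$ and $t_i\ge r$ for $i\ge1$. The mean of $T$ over $\{y:\theta(x_0,y)=t_i\}$ is $\sum_\ell P_\ell(\cos t_i)T_\ell(x_0)$. Markov's inequality for polynomials gives $|P_\ell^{(k)}|\le\ell^{2k}$ on $[-1,1]$. Taking the $k$-th difference of these means, we obtain
\begin{equation}\label{up}
\Pi(r)\le\sum_\ell c_\ell\Big(\sum_{i=0}^k(-1)^i\binom ki P_\ell(\cos t_i)\Big)^2\le C(k)\sum_\ell c_\ell\min(1,\ell r)^{4k}.
\end{equation}
With $k=1$ this gives $\Pi(r)\le C\varepsilon^2\sigma^2(r)+C\tau(r/\varepsilon)$ for $0<\varepsilon<1$. Under SLND, a small fixed $\varepsilon$ yields $\sigma^2(r)\le C\tau(r/\varepsilon)$. Since $\sigma^2(r/\varepsilon)\le C\varepsilon^{-2}\sigma^2(r)$, we get $\sigma^2=O(\tau)$. By \eqref{vario} this is equivalent to \eqref{crit}.

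\medskip\textit{Step 2: Part (ii).} Let $b_j$ and $b_j^*$ be the sums of $c_\ell$ and of $1/c_\ell$ over $2^j\le\ell<2^{j+1}$. Condition (B) gives $b_ib_j^*\le C4^j$ for $|i-j|\le1$, and Cauchy--Schwarz gives $b_jb_j^*\ge4^j$. Hence, for some $N_0$,
\begin{equation}\label{doub}
b_i\le2^{N_0|i-j|}b_j,\qquad b_i^*\le C4^i/b_i\qquad\text{for all }i,j.
\end{equation}
Taking $4k>N_0$ in \eqref{up} shows that $\Pi(r)\le C\tau(r)$.

For the lower bound let $2^{-J}\le r<2^{1-J}$, and apply Lemma \ref{Bump} with $N>N_0$. For $J'>J$ put
\[
f=\sum_{j=J}^{J'}b_j\phi_j=\sum_{\ell\ge1}a_\ell P_\ell(\langle x_0,\cdot\rangle),\qquad \xi=\sum_{\ell\ge1}\frac{a_\ell}{c_\ell}\,T_\ell(x_0).
\]
By Cauchy--Schwarz and \eqref{doub},
\[
\Var\xi=\sum_\ell\frac{a_\ell^2}{c_\ell}\le C\sum_{i\ge0}\frac1{b_i}\sum_{j=J}^{J'}b_j^2\,2^{-N|i-j|}\le C\sum_{j=J}^{J'}b_j=Cf(x_0).
\]
Also $\E\,\xi T(y)=f(y)$, so $\xi$ is orthogonal to every $T(y)$ with $\theta(x_0,y)\ge r$. Therefore $\Pi(r)\ge f(x_0)^2/\Var\xi\ge c\sum_{j=J}^{J'}b_j$. Letting $J'\to\infty$ and using \eqref{doub} gives $\Pi(r)\ge c\,\tau(r)$. The criterion now follows from \eqref{vario}.

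\medskip\textit{Step 3: Part (iii).} Here $c_\ell\asymp\ell^{d-1-\alpha}$. So (B) holds, $\tau(r)\asymp r^{\alpha-d}$, and \eqref{crit} holds exactly when $\alpha<d+2$. For $\alpha=d+2$, \eqref{vario} gives $\sigma^2(r)\asymp r^2|\log r|$. Taylor's formula along the geodesic and \eqref{der} give
\[
\Var\big(2T(x_0)-T(x_1)-T(x_2)\big)\le C\sum_\ell c_\ell\min(1,\ell r)^4\le Cr^2 .
\]
The matching lower bound is $\Pi(r)\ge cr^2$.

\medskip\textit{Step 4: Part (iv).} Let $s=\alpha/2>d/2$, and let $f_\ell$ denote the component of degree $\ell$ of a function $f$. The reproducing kernel space of $T$ has norm $\|f\|_T^2=\sum_\ell\|f_\ell\|_2^2/C_\ell$. It is the Sobolev space $H^s(\S^d)$ if $C_0>0$, and its mean-zero subspace if $C_0=0$. By Hilbert space duality,
\[
\Pi(r)=\sup\big\{f(x_0)^2/\|f\|_T^2\ :\ f\ne0,\ f(y)=0\text{ for }\theta(x_0,y)\ge r\big\}.
\]
For such $f$ and each fixed $\ell$ we have $\|f_\ell\|_2^2\le C(\ell)\|f\|_1^2\le C(\ell)r^d\|f\|_{H^s}^2$. Thus finitely many frequencies are negligible, and uniformly in $f$,
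\[
\|f\|_T^2=(g^{-1}+o(1))\,\mathcal E(f),\qquad \mathcal E(f)=\sum_\ell\frac{\Gamma(\ell+d/2+s)}{\Gamma(\ell+d/2-s)}\|f_\ell\|_2^2 .
\]
Use stereographic coordinates $\zeta\in\R^d$ with $|\zeta|=\tan(\theta(x_0,\cdot)/2)$, and put $u=(2/(1+|\zeta|^2))^{d/2-s}f$. Conformal covariance gives $\mathcal E(f)=\|(-\Delta)^{s/2}u\|_2^2$. This identity is classical for $s<d/2$, and extends to all $s>0$ by analyticity for smooth compactly supported $u$; see \cite{FKT} for the range $s>d/2$. It holds for our $f$ by density.

Let $\mathcal H$ be the space of $u\in H^s(\R^d)$ that vanish outside the unit ball, with norm $\|(-\Delta)^{s/2}u\|_2$. Its reproducing kernel is the Green function of $(-\Delta)^s$, given by Boggio's formula \cite{AJS}:
\[
\mathcal G(\zeta,\zeta')=k_s|\zeta-\zeta'|^{2s-d}\int_0^{\frac{(1-|\zeta|^2)(1-|\zeta'|^2)}{|\zeta-\zeta'|^2}}\frac{t^{s-1}\,dt}{(1+t)^{d/2}},\qquad k_s=\frac{\Gamma(d/2)}{\pi^{d/2}4^s\Gamma(s)^2}.
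\]
So the supremum of $u(0)^2$ over the unit ball of $\mathcal H$ is $\mathcal G(0,0)=k_s/(s-d/2)=\kappa$. If $C_0>0$, rescaling gives $\Pi(r)\sim g\kappa\,(2\tan(r/2))^{2s-d}$, as claimed.

If $C_0=0$, we must also impose $\int f=0$. After rescaling, this constraint is given by a functional on $\mathcal H$ that converges in norm to $u\mapsto\int u$. By \cite{Dyda} (see also \cite{AJS} for $s>1$), the latter is represented by
\[
u_*(\zeta)=\frac{\Gamma(d/2)\,(1-|\zeta|^2)_+^s}{4^s\,\Gamma(s+1)\,\Gamma(s+d/2)} .
\]
Projecting onto the orthogonal complement of $u_*$ replaces $\kappa$ by
\[
\kappa-\frac{u_*(0)^2}{\int u_*}=\frac{k_s}{s-d/2}-\frac{k_s(s+d/2)}{s^2}=\Big(\frac d\alpha\Big)^2\kappa .
\]
This completes the proof. \qed

\section{Modulus of Continuity: Proof of Theorem \ref{MC}}\label{SecMC}

The core of the argument is an estimate at one scale that is uniform in the spectrum.

\begin{proposition}\label{Key}
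For every $\varepsilon\in(0,1)$ there are $\eta\in(0,1/2]$, $r_0>0$ and $C$, depending only on $\varepsilon$, $d$ and an upper bound for $\sum c_\ell$, with the following property. Let $r\le r_0$ and
\[
Z=\{(x,y):(1-\eta)r\le\theta(x,y)\le r\},\qquad M_r=\sup_{(x,y)\in Z}\big(T(x)-T(y)\big).
\]
Then
\[
(1-\varepsilon)w(r)-Cr\le\E M_r\le(1+\varepsilon)w(r)+Cr .
\]
\end{proposition}

\begin{proof}
Truncate $T$ at degree $n$ and let $n\to\infty$. The truncated $w(r)$ increases to $w(r)$. The truncated $\E M_r$ converges to $\E M_r$, by Jensen's inequality and approximation of $Z$ by finite sets. So we may assume that only finitely many $c_\ell$ are nonzero.

\medskip\textit{Step 1: Frequency blocks.} Fix a small $\delta\in(0,1/10)$ and take $\eta$ from Lemma \ref{Leg}(c). Then fix $R\ge1$ large in terms of $\delta$, and finally $U$ large in terms of $\delta,\eta,R$. Let $r\le r_0=e^{-2U}$. Choose the integer $m\ge1$ for which $u_0=(1+\delta)^{-m}|\log r|$ lies in $[U,(1+\delta)U)$. Put
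\[
u_j=(1+\delta)^ju_0,\qquad L_j=e^{u_j},\qquad I_j=(L_{j-1},L_j]\cap\mathbb N,
\]
so that $L_m=1/r$. Take $J\ge m+2$ such that $c_\ell=0$ for $\ell>L_J$. For $1\le j\le J$ and $z=(x,y)$ set
\[
X_j(z)=\sum_{\ell\in I_j}\big(T_\ell(x)-T_\ell(y)\big),\qquad V_j=\sum_{\ell\in I_j}v_\ell(r),\qquad H_j=h_r(L_j).
\]
Let $H_0=0$, and define $E_j$ and $W$ as in \eqref{defW}. Then $E_j\ge\delta U$ and $H_j\le(1+2\delta)h_r(L_{j-1})$. We claim that
\begin{equation}\label{wW}
(1+2\delta)^{-1/2}W\le w(r)\le W+Cr .
\end{equation}
Indeed, if $Q$ is admissible in \eqref{defW}, then $q_\ell=Q_jv_\ell(r)/((1+2\delta)V_j)$, $\ell\in I_j$, is admissible in \eqref{defw}, with the convention $0/0=0$. Conversely, given $q$, take $Q_j=\sum_{I_j}q_\ell$ and apply Cauchy--Schwarz in each block. The frequencies $\ell\le L_0\le e^{2U}$ contribute at most $Cr$ to $w(r)$.

By Lemma \ref{Band} these low frequencies also contribute at most $Cr$ to $\E M_r$. By Jensen's inequality, removing them does not increase $\E M_r$. It is therefore enough to show that $\E\sup_Z\sum_jX_j=(1+O(\delta))W$, with an absolute implied constant.

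\medskip\textit{Step 2: The upper bound.} In this step we discard any final blocks with $V_j=0$, which does not change $W$, and take $\beta_j$ from Lemma \ref{Dual}. Define \emph{cells} as follows.
\begin{itemize}
\item The only cell of level $0$ is $Z$.
\item For $1\le j\le m$, a cell of level $j$ is a subset of $Z$ on which $x$ stays in a ball of radius $1/L_j$.
\item For $j>m$, it is a subset of $Z$ on which each of $x$ and $y$ stays in a ball of radius $1/L_j$.
\end{itemize}
A cell of level $j-1$ is covered by at most $C(d)e^{E_j}\le e^{(1+\delta)E_j}$ cells of level $j$. For $j=m+1$ this uses that $y$ is within distance $r=1/L_m$ of $x$.

Let $B$ be a cell of level $j$. Then $\E\sup_BX_j\le C(d)\sqrt{V_j}$. For $j\le m$, bound $X_j$ by $r$ times the supremum of the gradient of $\sum_{I_j}T_\ell$ on a ball of radius $2/L_j$, and use Lemmas \ref{Band} and \ref{Leg}(b). For $j>m$, use the same lemmas with $p=0$ for the two points separately. Since $U$ is large, $C(d)\sqrt{V_j}\le\delta\sqrt{2E_jV_j}$. Also $\Var X_j\le(1+\delta)V_j$ on $Z$. So \eqref{conc} gives
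\[
\beta_j^{-1}\log\E\exp\big(\beta_j\sup_BX_j\big)\le\delta\sqrt{2E_jV_j}+(1+\delta)\beta_jV_j/2 .
\]
Let $F_{J+1}=0$, and let $F_j$ be the supremum, over cells $B$ of level $j-1$, of
\[
\beta_j^{-1}\log\E\exp\Big(\beta_j\sup_B(X_j+\dots+X_J)\Big).
\]
Cover $B$ by cells of level $j$, and bound the exponential of the maximum by the sum of the exponentials. The process $X_j$ is independent of the later ones. Moreover $\beta_j\le\beta_{j+1}$, and $\beta^{-1}\log\E e^{\beta\xi}$ is nondecreasing in $\beta$ for any $\xi$. It follows that
\[
F_j\le(1+\delta)\Big(\frac{E_j}{\beta_j}+\frac{\beta_jV_j}2\Big)+\delta\sqrt{2E_jV_j}+F_{j+1}.
\]
Jensen's inequality and Lemma \ref{Dual} now give $\E\sup_Z\sum_jX_j\le F_1\le(1+2\delta)W$.

\medskip\textit{Step 3: A tree of pairs.} We return to $J\ge m+2$ and put $\rho_j=R/L_{j-1}$. In a fixed cap of radius $\pi/4$, place $N_1$ balls of radius $\rho_1$ at mutual distance at least $\rho_1$. These form level $1$. For $2\le j\le m+1$, place in each ball of level $j-1$ a family of $N_j$ balls of radius $\rho_j$ at mutual distance at least $\rho_j$.

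A ball of level $m+1$ has radius $Rr$. Inside it choose a \emph{left} and a \emph{right} ball of radius $\eta r/4$, with centers $(1-\eta/2)r$ apart. Continue the construction inside each of the two, for the levels $m+2,\dots,J$. Since $U$ is large, volume comparison allows us to take
\[
\log N_j\ge(1-\delta)\,d\,(u_{j-1}-u_{j-2}),\qquad u_{-1}:=0 .
\]
We may also assume $rL_{m+1}\ge2R$. Then any two distinct balls of level $j$ are at distance at least $\rho_j$. Set $n_j=1$ for $j\le m+1$ and $n_j=2$ for $j\ge m+2$. We have
\begin{equation}\label{ent}
\sum_{i\le j}n_i\log N_i\ge(1-\delta)h_r(L_{j-1})\ge(1-3\delta)H_j .
\end{equation}

A \emph{leaf} is a pair $z=(x,y)$ of centers of balls of level $J$, with $x$ in the left and $y$ in the right ball of the same ball of level $m+1$. Every leaf lies in $Z$. Let $\mathcal B_j(z)$ be the set of the $n_j$ balls of level $j$ that contain $x$ or $y$. Attach independent standard Gaussian variables $\xi_B$ to the balls, and put
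\[
Y(z)=\sum_{j=1}^J\sqrt{V_j/n_j}\sum_{B\in\mathcal B_j(z)}\xi_B .
\]
For leaves $z$ and $z'=(x',y')$ let $k_j=|\mathcal B_j(z)\setminus\mathcal B_j(z')|$. We claim that
\begin{equation}\label{incr}
\E\big(X_j(z)-X_j(z')\big)^2\ge(1-6\delta)\,2k_jV_j/n_j .
\end{equation}
We may assume $k_j\ge1$, and we argue for each $\ell\in I_j$ separately.

Suppose $j\le m+1$. The geodesic segments $[x,y]$ and $[x',y']$ lie in different balls of level $j$, so they are at distance at least $R/\ell$. By Lemma \ref{Leg}(a) and (b), the covariance of $T_\ell(x)-T_\ell(y)$ and $T_\ell(x')-T_\ell(y')$ is at most
\[
CR^{-1/2}c_\ell\min(1,\ell r)^2\le\delta v_\ell(r).
\]
Both variances are at least $(1-\delta)v_\ell(r)$. This gives \eqref{incr}.

Suppose $j\ge m+2$. Each of $x,x'$ is at distance at least $r/2\ge R/\ell$ from each of $y,y'$. So the four cross covariances of $T_\ell$ are at most $\delta c_\ell$ in absolute value. Exactly $k_j$ of the pairs $\{x,x'\}$ and $\{y,y'\}$ are split between two balls of level $j$. For such a pair the increment of $T_\ell$ has variance at least $2(1-\delta)c_\ell$. Hence
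\[
\Var\big(T_\ell(x)-T_\ell(x')-T_\ell(y)+T_\ell(y')\big)\ge\big(2k_j(1-\delta)-8\delta\big)c_\ell\ge(1-6\delta)k_jv_\ell(r),
\]
because $v_\ell(r)\le2(1+\delta)c_\ell$. This proves \eqref{incr}.

Since $\E(Y(z)-Y(z'))^2=\sum_j2k_jV_j/n_j$, the Sudakov--Fernique inequality yields
\begin{equation}\label{SF}
\E\sup_Z\sum_jX_j\ge\sqrt{1-6\delta}\ \E\max_zY(z).
\end{equation}

\medskip\textit{Step 4: The lower bound.} Let $Q$ attain the maximum in \eqref{defW}, and put
\[
a_j=\sqrt{2(1-5\delta)Q_j/n_j},\qquad p_j=\P(\xi_B\ge a_j)\ge\exp\big(-(1+\delta)a_j^2/2-C(\delta)\big).
\]
Call a leaf $z$ \emph{good} if $\xi_B\ge a_j$ for all $j$ and all $B\in\mathcal B_j(z)$. A good leaf has $Y(z)\ge\sqrt{1-5\delta}\,W$. By \eqref{ent}, the admissibility of $Q$, and $H_j\ge j\delta U$,
\[
S_j:=\sum_{i\le j}n_i\log(N_ip_i)\ge\delta H_j-2C(\delta)j\ge2j|\log\delta| ,
\]
provided $U$ is large. Set $S_0=0$.

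Let $\mathcal N$ be the number of good leaves. We bound $\E\mathcal N^2/(\E\mathcal N)^2$ by sorting pairs of leaves according to the balls they share.
\begin{itemize}
\item Pairs that share their balls exactly up to a level $k\in[0,m]$ form a fraction at most $(N_1\cdots N_k)^{-1}$ of all pairs. The probability that both leaves are good is the product of the two probabilities divided by $p_1\cdots p_k$. These pairs contribute at most $e^{-S_k}$.
\item The other pairs share the left branch exactly up to a level $k\ge m+1$, and the right branch exactly up to a level $k'\ge m+1$. By the same count they contribute at most
\[
e^{-S_{m+1}}\prod_{i=m+2}^k(N_ip_i)^{-1}\prod_{i=m+2}^{k'}(N_ip_i)^{-1}=e^{-(S_k+S_{k'})/2}.
\]
\end{itemize}
Therefore
\[
\frac{\E\mathcal N^2}{(\E\mathcal N)^2}\le1+\sum_{k\ge1}\delta^{2k}+\Big(\sum_{k\ge1}\delta^k\Big)^2\le1+\delta,
\]
and $\P(\mathcal N>0)\ge1-\delta$. The negative part of $\max Y$ has expectation at most $(\sum V_j)^{1/2}$, which is at most $\delta W$ by Lemma \ref{Dual} since $H_1\ge U$. So $\E\max Y\ge(1-O(\delta))W$. Together with \eqref{SF}, Step 2 and \eqref{wW}, this proves the proposition.
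\end{proof}

\noindent\textbf{Proof of Theorem \ref{MC}.} \textit{Step 1: The dichotomy.} Let $A_k=\{\ell:2^k\le\log_2\ell<2^{k+1}\}$ and $D_k=\sum_{A_k}\ell^2c_\ell$. By Lemma \ref{Band}, the $C^1$ norm of $\sum_{A_k}T_\ell$ has expectation at most $C\sqrt{2^kD_k}$. If $\mathcal D<\infty$, the sum of these blocks converges in $C^1$ almost surely, and (i) follows.

Assume from now on that $\mathcal D=\infty$. The choice $q_\ell=2^{k-1}\ell^2c_\ell/D_k$ for $\ell\in A_k$ is admissible in \eqref{defw}. It gives
\[
w(r)\ge cr\sum_{k:\,\max A_k\le1/r}\sqrt{2^kD_k},
\]
so $w(r)/r\to\infty$. A continuous Gaussian field has $\E\sup|T|<\infty$, so Proposition \ref{Key} shows that $\overline w(r)<\infty$ for small $r$.

\medskip\textit{Step 2: Convergence in probability.} For any $L>1$, taking $q_\ell$ proportional to $v_\ell(s)\mathbf 1_{\ell>L}$ with total mass $d\log L$ gives
\begin{equation}\label{tail}
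w(s)^2\ge2d\log L\sum_{\ell>L}v_\ell(s).
\end{equation}
Also $\sum_{\ell\le L}v_\ell(s)\le Cs^2L^2$. For $s\le r$ and $r$ small, the choice $L^2=\overline w(r)/s$ yields
\begin{equation}\label{var}
\sigma^2(s)\le\frac{C\,\overline w(r)^2}{\log(\overline w(r)/s)} .
\end{equation}

Fix $\varepsilon\in(0,1/4)$, take $\eta$ from Proposition \ref{Key}, and let $r_n=(1-\eta)^nr$. Then $\omega(r)=\sup_{n\ge0}M_{r_n}$, and $\E M_{r_n}\le(1+2\varepsilon)\overline w(r)$ for all $n$ when $r$ is small. By \eqref{conc} and \eqref{var},
\[
\P\big(\omega(r)>(1+3\varepsilon)\overline w(r)\big)\le\sum_{n\ge0}\big(r_n/\overline w(r)\big)^{c\varepsilon^2}\longrightarrow0 .
\]
Next choose $s\le r$ with $w(s)\ge(1-\varepsilon)\overline w(r)$. For small $r$ we have $\E M_s\ge(1-3\varepsilon)\overline w(r)$, and in the same way $\P(M_s<(1-4\varepsilon)\overline w(r))\to0$. Thus $\omega(r)/\overline w(r)\to1$ in probability.

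By \eqref{var}, $\Var\omega(r)=o(\overline w(r)^2)$. Hence $\mu(r):=\E\,\omega(r)\sim\overline w(r)$. Put $\Lambda(r)=\mu(r)/r$, which tends to infinity, and $b=1+\varepsilon$. Using \eqref{conc} and \eqref{var} once more, for small $r$,
\begin{equation}\label{dev}
\P\big(\omega(r)/\mu(r)\notin[b^{-1},b]\big)\le2\Lambda(r)^{-c\varepsilon^2}.
\end{equation}

\medskip\textit{Step 3: Almost sure convergence.} Since $\Lambda$ may grow arbitrarily slowly, \eqref{dev} need not be summable along a geometric sequence of radii. We use subadditivity instead. Both $f=\omega$ and $f=\mu$ are continuous, nondecreasing and subadditive, so
\begin{equation}\label{sub}
\frac{f(r)}r\le\Big(1+\frac sr\Big)\frac{f(s)}s\qquad(s\le r).
\end{equation}
For large $k$ let $t_k=\max\{r\le1:\Lambda(r)\ge b^k\}$. Then $\Lambda(t_k)=b^k$ and $t_k\downarrow0$.

On the interval $[\varepsilon t_k,t_k/\varepsilon]$ we have $\Lambda\ge\varepsilon b^k/2$, and $\mu$ varies by a factor of at most $2\varepsilon^{-2}$. Choose at most $C(\varepsilon)$ test points in this interval, including $t_k$ and the endpoints, so that $\mu$ changes by a factor of at most $b$ between neighbors. By \eqref{dev} and the Borel--Cantelli lemma, almost surely $\omega/\mu\in[b^{-1},b]$ at all test points with $k$ large. By monotonicity, $\omega/\mu\in[b^{-2},b^2]$ throughout these intervals.

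Any other small $r$ satisfies $t_{k+1}/\varepsilon<r<\varepsilon t_k$ for some large $k$. Then \eqref{sub} gives
\[
b^{-1}f(t_k)/t_k\le f(r)/r\le b\,f(t_{k+1})/t_{k+1}.
\]
So $\mu(r)/r\in[b^{k-1},b^{k+2}]$ and $\omega(r)/r\in[b^{k-2},b^{k+3}]$, whence $\omega(r)/\mu(r)\in[b^{-4},b^4]$. Letting $\varepsilon\to0$ along a sequence proves that $\omega(r)\sim\mu(r)\sim\overline w(r)$ almost surely.

Finally, for nondecreasing $\varphi$ the supremum in \eqref{gauge} equals $\sup_{r\le\varepsilon}\omega(r)/\varphi(r)$. Likewise $\sup_{r\le\varepsilon}\overline w(r)/\varphi(r)=\sup_{r\le\varepsilon}w(r)/\varphi(r)$. This gives \eqref{gauge}. \qed

\section{Explicit Constants and Higher-Order Derivatives: Proof of Corollary \ref{COR}}\label{SecCor}

Let $d=2$. Under Condition (A) the field is continuous, by Lemma \ref{Band} applied to dyadic blocks, and $\mathcal D=\infty$ when $\alpha\le4$. By Cauchy--Schwarz, the frequencies $\ell\le L$ contribute to the sum in \eqref{defw} at most
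\begin{equation}\label{low}
\Big(2h_r(L)\sum_{\ell\le L}v_\ell(r)\Big)^{1/2}.
\end{equation}
Applying the same inequality in dyadic blocks, the frequencies $\ell>L\ge1/r$ contribute at most
\begin{equation}\label{high}
C\sum_{i\ge0}\Big(\log(2^iL)\sum_{2^iL<\ell\le2^{i+1}L}c_\ell\Big)^{1/2}\le CL^{1-\alpha/2}\sqrt{\log L}.
\end{equation}

(i) Here $\sigma^2(r)\asymp r^{\alpha-2}$. Let $\delta\in(0,1)$. Taking $L=r^{-1-\delta}$ in \eqref{low} and \eqref{high} gives $w(r)^2\le(4+8\delta+o(1))\sigma^2(r)|\log r|$. For $L=r^{-1+\delta}$ we have $\sum_{\ell\le L}v_\ell(r)=o(\sigma^2(r))$, so \eqref{tail} gives $w(r)^2\ge(4-4\delta-o(1))\sigma^2(r)|\log r|$. Hence $w(r)\sim2\sigma(r)\sqrt{|\log r|}$. As $\sigma(r)\asymp r^{\alpha/2-1}$, it follows that $\overline w(r)\sim2\sqrt{|\log r|}\max_{s\le r}\sigma(s)$, and Theorem \ref{MC} gives the first two claims. If $G(\ell)\to g$, the Mehler--Heine formula and dominated convergence give
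\[
\frac{\sigma^2(r)}{r^{\alpha-2}}\to\frac g\pi\int_0^\infty\frac{1-J_0(u)}{u^{\alpha-1}}\,du=\frac g\pi\cdot\frac{2^{2-\alpha}\,\Gamma(2-\alpha/2)}{(\alpha-2)\,\Gamma(\alpha/2)} .
\]

(ii) Let $A(t)=\sum_{\ell\le t}G(\ell)/\ell$. By Lemma \ref{Leg}(b), for $\ell,t\le1/r$,
\begin{equation}\label{critv}
v_\ell(r)=\frac{r^2G(\ell)}{4\pi\ell}\big(1+O(\ell^{-1}+\ell^2r^2)\big),\qquad \sum_{\ell\le t}v_\ell(r)=\frac{r^2}{4\pi}\big(A(t)+O(1)\big).
\end{equation}
With $L=1/r$, \eqref{low} and \eqref{high} give
\[
w(r)\le r\sqrt{A(1/r)|\log r|/\pi}+O\big(r\sqrt{|\log r|}\big).
\]
So $\limsup w(r)/(r|\log r|)\le\sqrt{\overline g/\pi}$.

Conversely, let $g'>\overline g$. Put $q_\ell=8\pi v_\ell(r)/(g'r^2)$ for $\ell_0<\ell\le1/r$, and $q_\ell=0$ otherwise. By \eqref{critv} this is admissible once $\ell_0$ is large, independently of $r$. It gives $w(r)\ge r(A(1/r)-O(1))/\sqrt{\pi g'}$. Letting $g'\downarrow\overline g$ shows that the upper limit equals $\sqrt{\overline g/\pi}$, and \eqref{gauge} concludes.

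(iii) The field $T^{(k)}$ is isotropic with spectrum $(1+\lambda_\ell)^kC_\ell=\widetilde G(\ell)\ell^{-(\alpha-2k)}$, where $\widetilde G/G\to1$. Apply (i) and (ii). \qed

\begin{remark}\label{EX}\rm
Let $d=2$ and $C_\ell=\ell^{-4}(\log\ell)^{-\gamma}$ for $\ell\ge2$, with $\gamma>0$. Then $\mathcal D=\infty$ exactly when $\gamma\le2$, and in that case
\[
\omega(r)\sim\frac r{\sqrt\pi}\int_1^{|\log r|}u^{-\gamma/2}\,du\quad\text{a.s.}
\]
To see this for $w(r)$, use the first formula in \eqref{critv} with $G(\ell)=(\log\ell)^{-\gamma}$. The choice $q_\ell=2\log(\ell/(\ell-1))$, $2\le\ell\le1/r$, gives the lower bound. For the upper bound, use $\sqrt{2q_\ell v_\ell}\le\beta_\ell v_\ell/2+q_\ell/\beta_\ell$ with the increasing sequence $\beta_\ell=4\sqrt\pi\,(\log\ell)^{\gamma/2}/r$, and sum $q_\ell/\beta_\ell$ by parts. By the first bound in \eqref{high}, the frequencies above $1/r$ contribute $O(r|\log r|^{(1-\gamma)/2})$, which is negligible. For $1<\gamma\le2$ we have $\sigma(r)\asymp r$, so $\omega(r)=o(\sigma(r)\sqrt{|\log r|})$.
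\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Leg}]
(a) We have $|P_\ell|\le1$ on $[-1,1]$, and $|P_\ell(\cos\theta)|\le C(\ell\theta)^{-(d-1)/2}$ by \cite[Theorem 7.32.2]{Sz}. This gives the first bound. The derivative $P_\ell'$ is $\lambda_\ell/d$ times the normalized polynomial of degree $\ell-1$ for $\S^{d+2}$, and $(1-t^2)P_\ell''=d\,t\,P_\ell'-\lambda_\ell P_\ell$. Hence
\[
|P_\ell'(\cos\theta)|+\sin^2\theta\,|P_\ell''(\cos\theta)|\le C\ell^2(\ell\theta)^{-1/2}.
\]
The mixed derivative equals
\[
P_\ell''(\cos\theta)\langle\dot\gamma,\tilde\gamma\rangle\langle\gamma,\dot{\tilde\gamma}\rangle+P_\ell'(\cos\theta)\langle\dot\gamma,\dot{\tilde\gamma}\rangle,
\]
and each of the first two inner products is at most $\sin\theta$ in absolute value. The second bound follows.

(b) The expansion follows from $P_\ell'(1)=\lambda_\ell/d$ and Markov's inequality $|P_\ell''|\le\ell^4$. It gives the two-sided bound when $\ell\theta$ is small, and (a) gives it when $\ell\theta$ is large. It remains to treat $\ell\theta$ in a compact subset of $(0,\infty)$. For bounded $\ell$, use $|P_\ell|<1$ on $(-1,1)$. For large $\ell$, use the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}: $P_\ell(\cos(u/\ell))$ converges locally uniformly to the mean of $\cos(u\zeta_1)$ over $\zeta\in\S^{d-1}$, which is less than $1$ for $u>0$.

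(c) If $\ell\theta\ge R$ with $R$ large in terms of $\delta$, the claim follows from (a) for every $\eta\le1/2$. If $\ell\theta<R$, then $|P_\ell'|\le\ell^2$ gives
\[
|P_\ell(\cos\theta')-P_\ell(\cos\theta)|\le\eta\ell^2\theta^2\le\eta R^2\min(1,\ell\theta)^2 .
\]
Now use (b) and take $\eta$ small.
\end{proof}

\end{document}
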